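\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\emph{Proof:} }

\begin{document}

\title{Low-volume cusped hyperbolic three-manifolds and their Ford domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short proof of the following theorem. With $2.848$ in place of
$2.9$ it is the main result of Gabai, Meyerhoff and Milley in \cite{gmm}.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
m125 & m129 & m202 & m203 & m292 & m295 & m328 \\
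m329 & m359 & m366 & m367 & m391 & m412 & s596 \\
s647 & s774 & s776 & s780 & s785 & s898 & s959 \\
\hline
\end{tabular}
\end{center}
\caption{The hyperbolic Mom-$2$ and Mom-$3$ manifolds, under their SnapPea
census names.}
\end{figure}

\begin{theorem}\label{thm:main}
Every one-cusped orientable hyperbolic $3$-manifold $N$ with $\Vol(N)\le2.9$
results from one of the 21 manifolds in Figure 1 by Dehn filling all of its
cusps but one.
\end{theorem}

This theorem extended the work of Cao and Meyerhoff \cite{cm}, and it is the
central step in showing that the Weeks manifold has least volume. The proof
in \cite{gmm} checks eighteen inequalities in three variables with a program
of nearly 4800 lines. It then makes a handle structure embedded, in thirteen
cases, and makes it full by a further long case analysis. Later Gabai,
Haraway, Meyerhoff, Thurston and Yarmola \cite{ghmty} classified the cusped
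manifolds of volume at most $3.07$, by a computer search of a six-dimensional
parameter space. In the proof below there is one inequality, which is checked
by hand, and there is no embedding problem.

We need some language from \cite{mom}. Let $X$ be $N$ with a small open cusp
removed, and let $T\times[0,1]$ be a collar of $\partial X=T\times0$. Let
$M\subset X$ be built by attaching $n$ $1$-handles and $n$ $2$-handles on the
side of $T\times1$. The \emph{valence} of a handle is the number of times it
meets handles of the other index. The $1$-handles and $2$-handles meet
$T\times1$ in \emph{islands} and \emph{bridges}, and the closures of the
remaining regions are \emph{lakes}. Then $M$ is an \emph{internal Mom-$n$
structure} provided that each $2$-handle has valence $3$, each $1$-handle has
valence at least $2$, the image of $\pi_1(M)$ in $\pi_1(N)$ is non-abelian,
and the complement of $M$ in $X$ consists of solid tori. It is \emph{full} if
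every lake is a disk.

\begin{theorem}[{\cite[Theorems 4.1 and 5.1]{mom}}]\label{thm:list}
If $N$ has a full internal Mom-$n$ structure with $n\le3$, then $N$ results
from a manifold in Figure 1 by Dehn filling all of its cusps but one.
\end{theorem}

This topological statement, whose proof includes a computer enumeration, is
where the list comes from. It says nothing about volume, and we use it exactly
as \cite{gmm} does. Apart from it we use only the Epstein--Penner
decomposition \cite{ep} and textbook facts. No result of \cite{gmm} is
assumed.

We keep the plan of \cite{gmm}: order the arcs from the cusp to itself by
length, and show that either the shortest ones span many triangles or the
volume is large. However, we admit only arcs and triangles of the
Epstein--Penner decomposition, which are embedded from the start. That this
decomposition is a source of Mom structures was noted in \cite{mom,survey} and
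by Pervova \cite{per}. The point here is that its triangles alone control the
volume, provided that volume is measured one Ford face at a time rather than
through the area of the cusp torus. Each edge contributes an explicit amount,
and each triangle takes back an amount which obeys a Schl\"afli-type formula.
(Compare inclusion--exclusion over a Delaunay complex \cite{ed}, and the
functionals of \cite{bps}.)

Section 2 has the definitions and Section 3 the volume formula. The inequality
is proved in Section 4, and in Section 5 it yields two triangles on two edges
or three triangles on three edges. Section 6 shows that these thicken to an
internal Mom-$n$ structure. Section 7 makes the structure full by exchanging
at most one $2$-handle, and Section 8 concludes.

\section{Definition of a canonical Mom-$n$}

Throughout, $N=\BH^3/\Gamma$ is orientable, of finite volume, and has one
cusp. A \emph{horoball} is always a lift of the maximal cusp neighborhood, and
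we often name it by its center. For distinct horoballs put
$|AB|=\exp(d(A,B)/2)\ge1$. This is Penner's $\lambda$-length \cite{pen}.
Suppose $A$ is the region above height $h$ in the upper half-space, and $B$,
$C$ have centers $z_B$, $z_C$. Then the bisector of $A$ and $B$ is the
hemisphere of radius $h/|AB|$ about $z_B$, and
\begin{equation}\label{eq:dist}
|z_B-z_C|=\frac{h\,|BC|}{|AB|\,|AC|}.
\end{equation}
Since $\Gamma$ acts freely and has no torsion, no non-trivial element
preserves a pair or a triple of horoballs. In particular a geodesic from the
cusp to itself has two distinct ends, as observed by Adams \cite{ada}.

The next lemma and its proof go back to \cite{cm}.

\begin{lemma}\label{lem:aaa}
The three pairs in a triple of horoballs are not all equivalent under
$\Gamma$.
\end{lemma}

\pf Otherwise orient them compatibly with the action. Two of them meet head to
tail, so we may take the triple to be $(g^{-1}\infty,\infty,g\infty)$ with
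$g\in\Gamma$. The third pair is equivalent to $\{\infty,g^2\infty\}$, so
$g^2=tg^{\pm1}t'$ for translations $t,t'$. If $c\ne0$ is the lower left entry
of $g$, comparing lower left entries gives $c\tr g=\pm c$. Thus $g$ has order
three, which is impossible.\qed

\bigskip
Assigning to each point of $\BH^3$ its set of nearest horoballs gives the
Ford--Voronoi decomposition. By \cite{ep}, the convex hulls of the centers of
these sets form a dual decomposition of $N$ into finitely many ideal
polyhedra. Its edges correspond to the Ford faces, which are compact convex
polygons, and its $2$-cells correspond to their sides. Divide each $2$-cell
into ideal triangles by diagonals, and let $\CD\subset N$ be the resulting
embedded $2$-complex.

The \emph{length} of an edge $AB$ of $\CD$ is $|AB|$. Number the edges
$1,2,\dots$ so that their lengths satisfy $e_1\le e_2\le\cdots$, and put
$e_k=\infty$ once the edges run out. Tangent horoballs span an edge, so
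$e_1=1$. A triangle has \emph{type} $(i,j,k)$ if its sides are the edges $i$,
$j$, $k$. By Lemma \ref{lem:aaa} the type $(i,i,i)$ does not occur. The
\emph{apex} of a triangle of type $(i,i,k)$ is the corner opposite the edge
$k$.

\begin{definition}
A \emph{canonical Mom-$n$} is a set of $n$ triangles of $\CD$ which together
use exactly $n$ edges. Following \cite{gmm}, a canonical Mom-$3$ is
\emph{torus-friendly} unless exactly two of its triangles use all three edges.
\end{definition}

\section{Geometrical lemmas}

Let $\mu$ be the measure $dx\,dy/(1-x^2-y^2)$ on the open unit disk.

\begin{lemma}\label{lem:faces}
The side lengths of any triangle of $\CD$ are those of a Euclidean triangle.
We have $\Vol(N)=\sum_k\mu(P_k)$, where $P_k$ is cut out of the unit disk by
one half-plane for each occurrence of the edge $k$ as a side of a triangle. Up
to rotation this half-plane is $x\le\cos\theta$, where $\theta$ is the angle
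opposite that side in the Euclidean triangle.
\end{lemma}

\pf Lift the edge to $AB$, and normalize so that $A$ is the region above
height $a=|AB|$ and $z_B=0$. The bisector of $A$ and $B$ is then the unit
hemisphere, which we project vertically to the unit disk. Let $ABC$ be a
lifted triangle, with $b=|AC|$ and $c=|BC|$. The point over $\zeta$ is at
least as close to $A$ as to $C$ when
$|\zeta-z_C|^2+1-|\zeta|^2\ge a^2/b^2$. Since $|z_C|=c/b$, this says that
\[
\zeta\cdot\frac{z_C}{|z_C|}\le\frac{b^2+c^2-a^2}{2bc}.
\]
Equality holds along the Voronoi edge dual to the $2$-cell containing $ABC$.
So the right side lies in $(-1,1)$, and it equals $\cos\theta$.

If $AB$ is an added diagonal, its two triangles give opposite half-planes with
the same boundary line, and $\mu(P_k)=0$. Otherwise $P_k$ is the projection of
the Ford face dual to $AB$. Integrating $dx\,dy\,dt/t^3$ shows that the region
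above this face has volume $\mu(P_k)/2$. These regions, one for each end of
each edge, tile $N$.\qed

\bigskip
For $0<a\le1$ the disk $x^2+y^2<1-a^2$ has measure
\[
D(a)=-2\pi\log a.
\]

\begin{definition}
Take a Euclidean triangle with sides $a,b,c$ and opposite angles
$\theta_a,\theta_b,\theta_c$. The \emph{cap} of the side $a$ is the possibly
empty set $\{x^2+y^2<1-a^2,\ x>\cos\theta_a\}$. The \emph{loss} $L(a,b,c)$ is
the sum of the $\mu$-measures of the three caps.
\end{definition}

Fix $\lambda\ge1$ and put $s_k=\min(1,e_k/\lambda)$. The region $P_k$ contains
all of the disk $x^2+y^2<1-s_k^2$ apart from the caps cut off by its
half-planes. Hence:

\begin{corollary}\label{cor:vol}
We have
\[
\Vol(N)\ge\sum_k D(s_k)-\sum L(e_i/\lambda,e_j/\lambda,e_k/\lambda),
\]
where the second sum has one term for each triangle of $\CD$, of type
$(i,j,k)$.\qed
\end{corollary}

For $a<1$, the circular boundary of the cap of $a$ subtends the angle
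$2\phi_a$, where
\[
\phi_a=\arccos\frac{\cos\theta_a}{\sqrt{1-a^2}}.
\]
Here $\arccos$ is extended by $\pi$ to the left of $-1$ and by $0$ to the
right of $1$.

\begin{lemma}\label{lem:schlafli}
The function $L$ is continuous on $(\frac12,1]^3$, and in the interior
\[
dL=-2\,(\phi_a\,d\log a+\phi_b\,d\log b+\phi_c\,d\log c).
\]
In particular $L$ is non-increasing in each variable on $(\frac12,1]^3$.
\end{lemma}

\pf Continuity is clear. Moving the three circular arcs contributes the stated
expression, so we must show that moving the three chords contributes nothing.
Let $\delta=a/\sin\theta_a$, which by the law of sines is the same for all
three sides. The line $x=\cos\theta_a$ meets the disk $x^2+y^2<1-a^2$ exactly
when $\delta<1$. In that case the chord has half-length
$y_0=\sin\theta_a\sqrt{1-\delta^2}$, and moving it contributes
\[
\sin\theta_a\,d\theta_a\int_{-y_0}^{y_0}\frac{dy}{\sin^2\theta_a-y^2}
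=2\tanh^{-1}\!\big(\sqrt{1-\delta^2}\big)\,d\theta_a .
\]
The three contributions cancel, because $\theta_a+\theta_b+\theta_c=\pi$.\qed

\begin{lemma}\label{lem:zero}
We have $L(a,b,c)=0$ if some side is at least $1$. The same holds if all sides
are less than $1$, no angle is obtuse, and
$\arcsin a+\arcsin b+\arcsin c\ge\pi$.
\end{lemma}

\pf In both cases $\delta\ge1$. Indeed, if $\delta<1$ then $a<1$ and
$\arcsin a<\theta_a$, and likewise for $b$ and $c$. So no line meets its disk.
In both cases the angle opposite a side shorter than $1$ is not obtuse, so the
caps are empty.\qed

\bigskip
The last lemma is needed only in Section 7.

\begin{lemma}\label{lem:small}
If $B$ and $C$ are tangent to $A$ and $w=|BC|<\sqrt2$, then $ABC$ is a lift of
a triangle of $\CD$.
\end{lemma}

\pf Put $A$ above height $1$, and center $B$ and $C$ at $\pm w/2$. The point
$o$ at height $\sqrt{1-w^2/4}$ over $0$ is equidistant from all three. Let $E$
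be a fourth horoball and $\rho=1/|AE|$. By \eqref{eq:dist} we have
$|z_E\pm w/2|\ge\rho$, so $|z_E|^2\ge\rho^2-w^2/4$. Hence
$|z_E|^2+1-w^2/4>\rho^2$, which says that $o$ is closer to $A$ than to $E$.
The horoballs nearest to $o$ are thus exactly $A$, $B$ and $C$.\qed

\section{Bounding the volume}

For $r,s\in(\frac12,1]$ put
\[
F(r,s)=D(s)-L(r,r,s).
\]
Then $F(r,1)=0$ and $\partial F/\partial\log s=-2(\pi-\phi_s)$, so $F$ is
non-negative and is non-increasing in $s$. All of our numerical work lies in
the following statement, whose indices are chosen to match Section 5.

\begin{proposition}\label{prop:ineq}
Let $0<\alpha_1\le\alpha_2\le\alpha_4\le\pi/2$ have sum $\pi$. Put
$s_i=\sin\alpha_i$, and suppose that $s_1\ge5/8$. Then
\[
V:=D(s_1)+F(s_1,s_2)+2F(s_1,s_4)>2.9.
\]
\end{proposition}

We expand about $\alpha_1=\pi/4$. Write
\[
\alpha_1=\frac\pi4+\frac\epsilon2,\qquad
\ell=\log(2s_1^2)=\log(1+\sin\epsilon),\qquad
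\beta_i=\frac\pi2-\alpha_i .
\]
Then $\alpha_1\le\pi/3$ and $\ell\ge\log(25/32)>-1/4$. As a function of
$\epsilon$, the quantity $\ell$ is increasing and concave, it has the sign of
$\epsilon$, and $\ell\le\epsilon$. Also $\beta_2+\beta_4=\alpha_1$, and so
$\beta_2\ge\beta_4\ge\alpha_1-\beta_1=\epsilon$. Put $\eta=0$ if
$\epsilon\le0$, and $\eta=\frac23\epsilon\ell$ if $\epsilon>0$.

\begin{lemma}\label{lem:quad}
For $\beta=\beta_2$ and for $\beta=\beta_4$ we have
\[
F(s_1,\cos\beta)\ge2\beta^2+(2\ell-0.07)\beta-\eta.
\]
\end{lemma}

\pf We may assume $\beta>0$. First take $r=1/\sqrt2$ and $s=\cos t$. Then
$\cos\theta_s=\sin^2t$, so $\phi_s=\pi/2-t$, and
\[
F(1/\sqrt2,\cos\beta)=\int_0^\beta(\pi+2t)\tan t\,dt
\ge\frac\pi2\beta^2+\frac23\beta^3\ge2\beta^2-0.07\beta .
\]
The last step holds because $(2-\pi/2)^2<0.43^2<4\cdot\frac23\cdot0.07$.

Now fix $s=\cos\beta$, and let $r=\sin(\pi/4+\epsilon'/2)$ with $\epsilon'$
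running from $0$ to $\epsilon$. Put $\ell'=\log(2r^2)$. Lemma
\ref{lem:schlafli} gives $\partial F/\partial\ell'=2\phi_r$, where
\[
\phi_r=\arccos\frac{s}{2r\sqrt{1-r^2}}
=\arccos\frac{\cos\beta}{\cos\epsilon'} .
\]
It remains to show that $\int_0^\ell2\phi_r\,d\ell'\ge2\beta\ell-\eta$. If
$\epsilon\le0$, this follows from $\phi_r\le\beta$ and $\ell\le0$.

If $\epsilon>0$ then $0\le\epsilon'\le\epsilon\le\beta$, so
$\cos\beta=\cos\phi_r\cos\epsilon'$. Since $-\log\cos t$ is a power series in
$t^2$ with positive coefficients and no constant term, this implies
$\beta^2\le\phi_r^2+\epsilon'^2$. Concavity gives
$\epsilon'\le\epsilon\ell'/\ell$. Therefore
\[
\phi_r\ge\sqrt{\beta^2-\epsilon'^2}\ge\beta-\epsilon'^2/\beta
\ge\beta-\epsilon(\ell'/\ell)^2,
\]
and integrating proves the claim.\qed

\bigskip
\noindent\emph{Proof of Proposition \ref{prop:ineq}:} Let $\kappa=2\ell-0.07$,
and note that $2\beta^2+\kappa\beta=2(\beta+\kappa/4)^2-\kappa^2/8$. Lemma
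\ref{lem:quad} and the inequality $u^2+2v^2\ge\frac23(u+v)^2$ give
\[
V\ge\pi\log2-\pi\ell+\frac43\Big(\alpha_1+\frac\kappa2\Big)^2
-\frac38\kappa^2-3\eta .
\]
When expanded, the right side is
\[
\Big(\pi\log2+\frac{\pi^2}{12}\Big)-\frac{0.28}{3}\,\alpha_1
+\Big[\frac\pi3(\epsilon-\ell)+\frac{\epsilon^2}3+\frac43\epsilon\ell
-3\eta\Big]-\frac{(\ell-0.035)^2}{6}.
\]
The first term is $3.00005\ldots>3$. If $\epsilon\le0$, each term in the
square bracket is non-negative, and $V>3-0.074-0.014>2.9$.

If $\epsilon>0$, then $\epsilon\ge\sin\epsilon=e^\ell-1\ge\ell+\ell^2/2$. Since
$\epsilon^2-2\epsilon\ell\ge-\ell^2$, the bracket is at least
$(\pi-2)\ell^2/6\ge\ell^2/6$. Hence $V>3-0.098-0.035^2/6>2.9$.\qed

\section{Finding a canonical Mom-$n$, $n=2$ or $3$}

\begin{proposition}\label{prop:find}
Suppose that $\Vol(N)\le2.9$ and that there is no canonical Mom-$2$. Then
there is a torus-friendly canonical Mom-$3$ on the edges $1$, $2$, $3$.
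Moreover $e_3<e_4$ and $e_3<\sqrt2\,e_2$.
\end{proposition}

\pf For $\lambda\ge1$ let $s_k=\min(1,e_k/\lambda)$ and $\alpha_k=\arcsin s_k$.
The sum $\alpha_1+\alpha_2+\alpha_4$ equals $3\pi/2$ at $\lambda=1$ and
decreases continuously. Fix the largest $\lambda\le8/5$ for which
\begin{equation}\label{eq:sum}
\alpha_1+\alpha_2+\alpha_4\ge\pi .
\end{equation}
Every $s_k$ lies in $[\frac58,1]$. Also $\alpha_1+\alpha_2\ge\pi/2$, so
$s_1^2+s_2^2\ge1$. Hence a Euclidean triangle with sides $s_i,s_j,s_k$, where
$i\le j\le k$ and $j\ge2$, has no obtuse angle.

Call a triangle of $\CD$ \emph{active} if its term in Corollary \ref{cor:vol}
is non-zero. By Lemma \ref{lem:zero}, an active triangle has all sides shorter
than $\lambda$, and either it has type $(1,1,k)$ or it satisfies
$\alpha_i+\alpha_j+\alpha_k<\pi$. In the second case \eqref{eq:sum} shows that
it uses only the edges $1,2,3$. Let $\mathcal A$ be the set of all active
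triangles which use only these edges.

Suppose first that $\mathcal A$ contains a torus-friendly canonical Mom-$3$.
There is no canonical Mom-$2$, so at most one of its triangles misses the edge
$3$ and at most one has type $(1,1,3)$. A remaining triangle shows that
$e_3<\lambda$ and $\alpha_1+\alpha_2+\alpha_3<\pi$. Thus $e_3<e_4$ by
\eqref{eq:sum}, and $e_3^2<\lambda^2\le1+e_2^2\le2e_2^2$, as required.

Otherwise one of the following holds.
\begin{itemize}
\item $\mathcal A$ has at most two members, none of type $(1,2,3)$. At most
one of them misses the edge $3$, so by monotonicity their total loss is at
most $L(s_1,s_1,s_2)+L(s_1,s_1,s_3)$.
\item $\mathcal A$ has at most two members of type $(1,2,3)$ and at most one
other member. Their total loss is at most $L(s_1,s_1,s_2)+2L(s_1,s_2,s_3)$.
\end{itemize}
For each $k\ge4$ there is at most one triangle of type $(1,1,k)$, and
$F(s_1,s_k)\ge0$. So Corollary \ref{cor:vol} gives
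\[
\Vol(N)\ge D(s_1)+F(s_1,s_2)+R+F(s_1,s_4),
\]
where $R$ is either $F(s_1,s_3)$ or $D(s_3)-2L(s_1,s_2,s_3)$.

We claim that $R\ge F(s_1,s_4)$. In the first case this is the monotonicity of
$F$. In the second, note that for $s_2\le s<1$ the triangle $(s_1,s_2,s)$ has
no obtuse angle, so $\phi_s\le\pi/2$. By Lemma \ref{lem:schlafli} the function
$D(s)-2L(s_1,s_2,s)$ is therefore non-increasing on $[s_2,1]$. By
\eqref{eq:sum} and Lemma \ref{lem:zero} its value at $s_4$ is
$D(s_4)\ge F(s_1,s_4)$. This proves the claim, and so
\[
\Vol(N)\ge D(s_1)+F(s_1,s_2)+2F(s_1,s_4).
\]
If $\lambda=8/5$, the first term alone is $2\pi\log(8/5)>2.95$. If
$\lambda<8/5$, equality holds in \eqref{eq:sum} and Proposition
\ref{prop:ineq} applies. Either way $\Vol(N)>2.9$, a contradiction.\qed

\section{Torus boundary}

Call a handle structure $M\subset X$, with $n$ handles of each index, a
\emph{simplicial $n$-structure} if its $1$-handles are tubes about distinct
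edges of $\CD$, its $2$-handles have valence $3$, and distinct lifted
$2$-handles run through distinct triples of horoballs. Thickening a canonical
Mom-$n$ gives an example. The image of $\pi_1(M)$ contains the stabilizer of a
horoball and an element which moves that horoball, so it is non-abelian.

\begin{lemma}\label{lem:valence}
Each $1$-handle of a simplicial $2$-structure has valence at least $2$. If $N$
has no simplicial $2$-structure, the same is true for simplicial
$3$-structures.
\end{lemma}

\pf The first statement follows from Lemma \ref{lem:aaa}. For the second, a
$1$-handle of valence at most $1$ is avoided by two $2$-handles. These and the
other two $1$-handles would form a simplicial $2$-structure.\qed

\bigskip
In this section and the next we make the following hypothesis.
\begin{itemize}
\item[(H)] Either $n=2$ and $M$ is a simplicial $2$-structure; or $n=3$, there
is no simplicial $2$-structure, and $M$ is the thickening of a canonical
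Mom-$3$ for which the conclusions of Proposition \ref{prop:find} hold.
\end{itemize}

\begin{proposition}\label{prop:tori}
$M$ is an internal Mom-$n$ structure, and each complementary solid torus is
$\pi_1$-injective in $N$.
\end{proposition}

Let $\partial_+M=\partial M-\partial X$, so that
$\chi(\partial_+M)=2\chi(M)=0$. A torus in $\partial_+M$ is not parallel to
$\partial X$, since $M$ would then lie in a collar. It is therefore
compressible in $X$, and so it bounds a solid torus or lies in a ball.

Call the boundary circles of the lakes \emph{shores}. Removing the interiors
of the lakes from $\partial_+M$ leaves a surface whose components we call
\emph{shells}. If each shore is regarded as a vertex, a shell becomes a closed
orientable surface made of triangles. The triangles are sides of $2$-handles,
and the edges are the strips on the $1$-handles between consecutive
$2$-handles. There are $2n\le6$ triangles in all. A shell with $f$ triangles
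has $f$ even, and it has $f/2+2-2g$ vertices if its genus is $g$.

In the universal cover each vertex lies at a horoball. Lemma \ref{lem:valence}
and the definition of a simplicial structure give:
\begin{itemize}
\item[$(*)$] Two triangles which are adjacent along an edge of a lifted shell
have their vertices at four distinct horoballs.
\end{itemize}
We write $G$ for the graph of islands and bridges in $T\times1$, and
$\tilde G$ for its preimage in the plane.

\begin{lemma}\label{lem:nolift}
Every shell contains a loop which is essential in $N$.
\end{lemma}

\pf Suppose that a shell $\Sigma$ lifts homeomorphically to $\BH^3$. By $(*)$
each vertex has neighbors at three or more distinct horoballs. So $\Sigma$ has
at least four vertices. It follows that $g=0$, that $f$ is $4$ or $6$, and
that there are at most five vertices.

\smallskip
\noindent\emph{Case 1: $f=2n$.} Then $\Sigma$ is the only shell, so
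$S=\partial_+M$ is connected and is a torus. The image of $\pi_1(S)$ is
cyclic, so the lakes are planar. As $S$ is not a sphere, some lake has at
least two shores. Such a shore does not separate $S$. It is null-homotopic in
$N$, hence in $T$, and so it bounds a disk in $T\times[0,1]$. The union of
$X-\operatorname{int}M$ with a neighborhood of this disk is bounded by a
sphere, and is a ball because $X$ is irreducible. Hence all of $S$ lifts.
Different shores of a lifted lake follow different components of $\tilde G$.
So two such shores have at least six distinct neighbors between them, which is
too many.

\smallskip
\noindent\emph{Case 2: $f=4$ and $n=3$.} Here we follow \cite[Section 7]{gmm}.
The lifted shell consists of the four faces spanned by four horoballs
$A,B,C,E$. Two faces, say $ABC$ and $ABE$, cover the same triangle of $\CD$.
The element $\gamma\in\Gamma$ taking the first to the second does not preserve
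$AB$, so this triangle has type $(a,a,b)$, with $AB$ covering $a$.

The faces $ACE$ and $BCE$ cover other triangles of the Mom-$3$. There is no
canonical Mom-$2$, so $CE$ covers the third edge $c$. These two faces are
inequivalent, since an equivalence would preserve $CE$. By torus-friendliness
they do not both have type $(a,b,c)$. So after exchanging $A$ and $B$ if
necessary, both $AC$ and $AE$ cover $a$. Then $\gamma A=A$, $\gamma C=B$ and
$\gamma B=E$. With $A$ at infinity, $\gamma$ is a translation and $z_B$ is the
midpoint of $z_C$ and $z_E$. Thus $AB$ crosses $CE$, which is impossible in
$\CD$.\qed

\bigskip
\noindent\emph{Proof of Proposition \ref{prop:tori}:} Each component of
$\partial_+M$ contains a shell, so by Lemma \ref{lem:nolift} it is not a
sphere and does not lie in a ball. Since $\chi(\partial_+M)=0$, each component
is a torus, and so bounds a solid torus. This solid torus misses $\partial X$,
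so it lies outside $M$. Its fundamental group has non-trivial image in the
torsion-free group $\Gamma$, and hence injects.\qed

\section{Fullness}

\begin{proposition}\label{prop:full}
Under hypothesis \textup{(H)}, $N$ has a full internal Mom-$n$ structure.
\end{proposition}

We may suppose that some lake $\Lambda$ is not a disk. Let $W$ be the
complementary solid torus whose boundary $S$ contains $\Lambda$.

By Lemma \ref{lem:nolift} no disk in $S$ contains a shell, so a shore which is
inessential in $S$ bounds a disk lake. The other lakes in $S$ are therefore
essential annuli. They cut $S$ into annuli, each consisting of one shell and
some disk lakes. Let $\Sigma$ be such a shell. It has genus zero, and exactly
two of its vertices are shores of annular lakes. Call these its \emph{poles}.

By Lemma \ref{lem:nolift} the core of $\Lambda$ is essential in $N$. Being
simple in $T$, it represents a primitive parabolic element $p$, which we take
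to fix $\infty$. Thus $\pi_1(W)=\langle p\rangle$. We work in the boundary of
a $p$-invariant lift of $W$. There each of our annuli lifts to a single
$p$-invariant strip, and so both poles lie at the horoball $\infty$.

\begin{lemma}\label{lem:poles}
The poles are the two shores of $\Lambda$, and all other lakes of $M$ are
disks. The shell $\Sigma$ has at most $n$ further vertices, none of which is
adjacent to both poles.
\end{lemma}

\pf An edge joins distinct horoballs, so a triangle of $\Sigma$ has at most
one corner at a pole. By $(*)$ the triangle across the opposite side has none.
Thus $\Sigma$ has at least three triangles, and hence at least four. There is
room for only one such shell in $\partial_+M$, which proves the first
sentence. There are $f/2\le n$ further vertices. The two shores of the strip
covering $\Lambda$ follow different components of $\tilde G$, so they have no
common neighbor.\qed

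\bigskip
In particular each pole has at most two neighbors, and some pole has only one.
Call a pole with only one neighbor \emph{simple}.

\begin{lemma}\label{lem:wall}
A simple pole with neighbor $x$ lies in just one triangle, which lifts to
$(\infty,x,px)$. The bridge at its apex is a loop of $G$ with $\Lambda$ on one
side only.
\end{lemma}

\pf The lifted shore visits only the islands belonging to the horoballs
$p^kx$. Each step covers a simple loop in $T$, so it changes $k$ by $\pm1$. By
$(*)$ the shore never turns back. Since the shore represents $p^{\pm1}$, it
consists of a single step.

Suppose that the other shore of $\Lambda$ runs along the other side of this
loop. Then some simple closed curve in $T\times1$ crosses the loop once,
crosses the core of $\Lambda$ once, and misses the rest of $G$. So the rest of
$G$ lies in a disk. The remainder of the other shore follows a closed walk in
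this disk. The walk is not empty, for otherwise the loop would be all of $G$.
By $(*)$ it visits three distinct islands, and the other pole has three
neighbors, a contradiction.\qed

\bigskip
The device in the next proof, of applying $p$ at both ends of an edge, is
taken from \cite[Section 8]{gmm}.

\begin{lemma}\label{lem:adjacent}
Every vertex of $\Sigma$ other than the poles is adjacent to a pole.
\end{lemma}

\pf If not, then $n=3$ and both poles are simple. By Lemma \ref{lem:wall} they
give two different triangles $\sigma,\sigma'$ of $\CD$, of types $(a,a,b)$ and
$(c,c,d)$. Two lifts of $\sigma$ leave the edge $(\infty,x)$ in opposite
directions, and on the side facing $\Lambda$ no $2$-handle lies between them.
If $c=a$, two lifts of $\sigma'$ would also leave this edge in opposite
directions, one of them on that side. So $c\ne a$, and we may assume that
$c\ne1$.

Put the horoball $\infty$ above height $1$, and let $w$ be the Euclidean
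translation length of $p$. By \eqref{eq:dist} and (H),
\[
we_2^2\le we_c^2=e_d\le e_3<\sqrt2\,e_2 .
\]
Thus $w<\sqrt2$ and $w\le e_3<e_4$. For each horoball $B$ tangent to $\infty$,
Lemma \ref{lem:small} shows that $(\infty,B,pB)$ covers a triangle of $\CD$.
Its type is $(i,i,k)$ with $e_k=w$, so $k\le3$. Different ends of edges of
length $1$ give different triangles, because the apex determines the end.

If $e_2>1$ then $w<e_3$, so the two ends of the edge $1$ give two triangles of
type $(1,1,2)$. If $e_2=1$, the ends of the edges $1$ and $2$ give four
triangles, each using two of the edges $1,2,3$, and two of them use the same
pair. In both cases there is a canonical Mom-$2$, contrary to (H).\qed

\bigskip
\noindent\emph{Proof of Proposition \ref{prop:full}:} Let
$\sigma^+=(\infty,x,px)$ be the triangle at a simple pole. It is one side of a
$2$-handle $\sigma$, whose other side we call $\sigma^-$. Call the edge
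opposite the apex the \emph{base}. By Lemma \ref{lem:aaa}, $\sigma$ runs only
once over the $1$-handle of its base. Note also that an edge of $\Sigma$ from
$x$ to itself gives a simple loop in an annulus, and so has a lift joining $x$
to $px$. We make two observations.
\begin{itemize}
\item[(a)] The apex of $\sigma^-$ is not at a pole. This is Lemma
\ref{lem:wall}.
\item[(b)] The base corners of $\sigma^-$ are not both at $x$. Otherwise lift
its base to an edge from $x$ to $px$. Only one lift of $\sigma$ runs over the
$1$-handle joining these horoballs, so the apex lies at $\infty$. It is then
not adjacent to a pole, so it is a pole by Lemma \ref{lem:adjacent}. This
contradicts (a).
\end{itemize}
After replacing $(p,x)$ by $(p^{-1},px)$ if necessary, we may thus assume:
\begin{itemize}
\item[(c)] The corner of $\sigma^-$ corresponding to the corner $px$ of
$\sigma^+$ is not at the vertex $x$ of $\Sigma$.
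\end{itemize}

Let $\tau=(x,px,y)$ be the triangle across the base of $\sigma^+$. By $(*)$,
$y$ is not a pole. Nor is it a lift of $x$, since three lifts of $x$ cannot be
pairwise consecutive. By Lemma \ref{lem:adjacent} it is adjacent to the other
pole. Form a simple closed curve in $S$ by following the edge $(\infty,x)$ of
$\sigma^+$, the edge $(x,y)$ of $\tau$, an edge from $y$ to the other pole,
and an arc across $\Lambda$. Choose this last arc so that the curve has a
closed lift. The curve is then essential in $S$ and null-homotopic in $W$, so
it bounds a meridian disk of $W$.

Add this disk to $M$ as a $2$-handle, delete $\sigma$, and call the result
$M'$. The triple $(\infty,x,y)$ is new, because $x$ and $y$ belong to
different components of $\tilde G$. So $M'$ is a simplicial $n$-structure, and
Lemma \ref{lem:valence} applies to it. Adding the disk turns $W$ into a ball.
Deleting $\sigma$ joins this ball either to itself or to another solid torus.
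Hence $M'$ is an internal Mom-$n$ structure.

It remains to look at the lakes. Once the disk has been added they are all
disks. The lake $\Lambda$ has become a disk $\Lambda_0$. The lake at $x$ has
split into a triangle $\Lambda_1$, bounded by bridges of $\sigma^+$, of $\tau$
and of the new handle, and a disk $\Lambda_2$. The corners $\infty$, $x$, $px$
of $\sigma^+$ lie at $\Lambda_0$, $\Lambda_1$, $\Lambda_2$ respectively.

Deleting $\sigma$ joins each $\Lambda_i$ by a band to the lake at the
corresponding corner of $\sigma^-$. Regard this band as an arrow out of
$\Lambda_i$. The lakes of $M'$ are disks unless the arrows form a cycle. The
arrows have distinct tails, so a cycle would be directed and would visit only
the $\Lambda_i$.

By (a) there is no loop at $\Lambda_0$. A longer cycle through $\Lambda_0$
would give $\sigma^-$ one corner at a pole and another at $x$, whereas
$\sigma^+$ is the only such triangle. By (c) the arrow from $\Lambda_2$ goes
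to neither $\Lambda_1$ nor $\Lambda_2$. Finally, a loop at $\Lambda_1$ would
force $\sigma^-=\tau$, with base $(x,px)$, contrary to (b). So there is no
cycle, and $M'$ is full.\qed

\section{Proof of Theorem \ref{thm:main} and applications}

Let $\Vol(N)\le2.9$. If $N$ has a simplicial $2$-structure, then (H) holds
with $n=2$. If not, there is no canonical Mom-$2$, and Proposition
\ref{prop:find} shows that (H) holds with $n=3$. In either case Proposition
\ref{prop:full} gives a full internal Mom-$n$ structure with $n\le3$, and
Theorem \ref{thm:list} finishes the proof.\qed

\bigskip
The applications in \cite{gmm} follow as before. Milley's analysis \cite{mil}
of the fillings of the manifolds in Figure 1 yields the ten one-cusped
orientable manifolds of volume at most $2.848$. Together with the drilling
estimate of \cite{acs}, it shows that the Weeks manifold is the unique
smallest closed orientable hyperbolic $3$-manifold. Those steps rest on
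computer verifications of their own, which the present argument does not
replace.

\end{document}
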